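\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section} \numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\Quot}{{\rm Quot}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\rk}{{\rm rk}}

\begin{document}

\title{Optimal stability of direct images under general covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:Y\to X$ be a general primitive cover, or a cyclic \'etale cover, of a general curve of genus $g\ge2$, and let $W$ be a general bundle on $Y$. We prove that every subsheaf $\sE\subset\pi_*W$ satisfies
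$$\mu(\pi_*W)-\mu(\sE)\ge(g-1)\left(1-\frac{\rk(\sE)}{\rk(\pi_*W)}\right),$$
which is the best possible bound. For very general data, all Quot schemes of $\pi_*W$ have the expected dimension (Theorem \ref{main}). The degree of $\pi$, the number of branch points, and the rank and degree of $W$ are arbitrary. By degeneration to the Frobenius morphism, we obtain the same result over every complex curve for line bundles and covers of large prime degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field $k$. A general bundle $E$ of rank $N$ on $X$ is much more than stable: each subsheaf $\sE$ of rank $\ell$ satisfies
\begin{equation}\label{opt}
\mu(E)-\mu(\sE)\ge(g-1)\left(1-\frac{\ell}{N}\right)
\end{equation}
(Lange \cite{L}). Equivalently, the integer $\ell\deg E-N\deg\sE$ is at least $\ell(N-\ell)(g-1)$, while stability only makes it positive. By a theorem of Hirschowitz \cite{H}, every bundle has a subsheaf of rank $\ell$ and of the largest degree allowed by \eqref{opt}. So no bundle does better.

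When ${\rm char}(k)=p>0$, the direct image $F_*L$ of a line bundle under Frobenius is stable by Lange and Pauly \cite{LP}, and Sun \cite{S1,S2} extended this to stable bundles of any rank. For a line bundle, the estimate in Sun's proof is exactly \eqref{opt}. For a separable cover $\pi:Y\to X$, Beauville \cite{B} conjectured that $\pi_*W$ is stable when $W$ is general. Coskun, Larson and Vogt \cite{CLV1} proved this for a general cover in each component of the Hurwitz space of any curve $X$.

Our main result is that the full inequality \eqref{opt} holds for $\pi_*W$ when $X$ is general and $\pi$ is a cyclic \'etale cover or a general primitive cover, in characteristic $0$ or $p>\deg\pi$. More precisely, the Quot schemes of $\pi_*W$ have the same dimensions as those of a general bundle. In characteristic $p$, the same is true for all Frobenius pull-backs of $\pi_*W$ (Theorem \ref{main}). As a consequence, $W\otimes\pi^*V$ is non-special for general bundles $W$ on $Y$ and $V$ on $X$ of any ranks and degrees (Corollary \ref{cor}).

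A general bundle is the direct image of a line bundle under a suitable highly ramified cover \cite{BNR}, but our theorem cannot be deduced from a statement of this kind. If $\pi$ has degree $n$ and $b$ branch points, the direct images of line bundles depend on at most $n(g-1)+b/2+1$ parameters, in a moduli space of dimension $n^2(g-1)+1$. Also, the statement is false for Frobenius in higher rank, where Joshi and Pauly found Quot schemes of excess dimension \cite[Proposition 6.1]{JP2}.

Sun's argument was modelled on the case of Galois \'etale covers, and we go back in the opposite direction. His estimate says that the Wronskian of $\sE\subset F_*L$ is nonzero. For a cyclic \'etale cover $\rho:Z\to X$ of degree $N$ with generator $\sigma$, we replace the Wronskian by the Casoratian
$$\rho^*\det\sE\longrightarrow L\otimes\sigma^*L\otimes\cdots\otimes(\sigma^{\ell-1})^*L .$$
Its non-vanishing gives only semistability. To gain the missing term, we let $X$ acquire $g-1$ nodes, and we glue $L$ over each node by $1,t,\ldots,t^{N-1}$ in the cyclic order of the sheets. As $t\to0$, each node forces $\ell(N-\ell)$ zeros of the Casoratian, or else costs $\sE$ a corresponding amount of degree (Lemma \ref{nodal}). This count is a difference analogue of the Wronskian argument of Eisenbud and Harris \cite{EH}.

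The Frobenius morphism also enters directly. A cyclic cover of degree $p$ in characteristic zero can be chosen so that the normalization of its reduction modulo $p$ is Frobenius. This gives \eqref{opt} over \emph{every} complex curve, for line bundles and all but finitely many prime degrees (Theorem \ref{prime}).

The passage to higher rank through \'etale covers, and to ramified covers by gluing points of a fibre, is borrowed from \cite{B,CLV1,CLV2}. We do not settle Beauville's conjecture for special covers. What we prove is its optimal quantitative form for general ones.

\section{The case of Frobenius morphism}

Unless stated otherwise, curves are smooth, projective and connected over an algebraically closed field. Let $E$ be a bundle of rank $N$ on a curve $X$ of genus $g\ge2$. For $0<\ell<N$, let $\Quot^{\ell,m}(E)$ be the projective scheme of subsheaves $\sE\subset E$ of rank $\ell$ and degree $m$, and let $\Quot_\circ^{\ell,m}(E)$ be the open subscheme of subbundles. By deformation theory, every component has dimension at least
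$$\chi(\ell,m):=\chi(\sE,E/\sE)=\ell\deg E-Nm-\ell(N-\ell)(g-1).$$

\begin{defn}
We say that $E$ satisfies $Q(\ell,m)$ if
$$\dim\Quot^{\ell,m}(E)\le\chi(\ell,m),$$
where the empty set has dimension $-\infty$. We call $E$ \emph{$Q$-general} if it satisfies $Q(\ell,m)$ for all $0<\ell<N$ and all $m$.
\end{defn}

Inequality \eqref{opt} says that $\chi(\ell,\deg\sE)\ge0$, so it holds for $Q$-general bundles. Since relative Quot schemes are proper, each condition $Q(\ell,m)$ is open in families of curves with a bundle.

\begin{lem}\label{finite}
Let $f:Z\to X$ be a finite morphism of curves. Suppose that for each $0<\ell<N$ we are given a line bundle $M_\ell$ and a map $f^*\bigwedge^\ell E\to M_\ell$ whose restriction to $f^*\det\sE$ is nonzero for every subsheaf $\sE\subset E$ of rank $\ell$. Let $D(\sE)$ be the divisor of zeros of this restriction.

If $E$ is not $Q$-general, there are $\ell$, $m$ and an integer $u\ge0$ with $u>\chi(\ell,m)$ such that any $u$ points of $Z$ lie on $D(\sE)$ for some $\sE\in\Quot^{\ell,m}(E)$.
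\end{lem}

\begin{proof}
The subsheaves of colength $j$ in a bundle of rank $\ell$ form a family of dimension $\ell j$, and $\chi(\ell,m)=\chi(\ell,m+j)+Nj$. Passing to saturations, we therefore find $\ell,m$ with
$$u:=\dim\Quot_\circ^{\ell,m}(E)>\chi(\ell,m).$$
Taking determinants gives a morphism from $\Quot^{\ell,m}(E)$ to $\Quot^{1,m}(\bigwedge^\ell E)$, which is injective on the points of $\Quot_\circ^{\ell,m}(E)$. Its image $T$ is projective, of dimension at least $u$. The divisor $D(\sE)$ defines a morphism $D:T\to{\rm Sym}^sZ$, where $s=\deg M_\ell-m\deg f$.

We claim that $D$ is finite. Let $B\to T$ be a map from a curve along which $D$ is constant, with value $D_0$. Let $\sN\subset{\rm pr}_X^*\bigwedge^\ell E$ be the corresponding invertible subsheaf on $X\times B$. Then $(f\times1)^*\sN\cong{\rm pr}_Z^*M_\ell(-D_0)$, so $\sN$ is trivial on every $\{x\}\times B$. Hence $\sN$ is pulled back from $X$. Since $H^0(B,\sO_B)$ consists of constants, its inclusion in ${\rm pr}_X^*\bigwedge^\ell E$ is also pulled back from $X$. Thus $B\to T$ is constant, and the claim follows.

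So $D(T)$ is projective of dimension at least $u$. For each $z\in Z$, the divisors containing $z$ form an ample divisor on ${\rm Sym}^sZ$. Any $u$ of these ample divisors have a common point on $D(T)$.
\end{proof}

The next theorem combines this lemma with Sun's computation. The case of expected dimension zero is closely related to the finiteness of the set of dormant opers, for which see \cite{JP1}.

\begin{thm}\label{frob}
Let ${\rm char}(k)=p>0$ and let $F:X\to X_1$ be the relative Frobenius morphism. Then $F_*L$ is $Q$-general for every line bundle $L$ on $X$.
\end{thm}

\begin{proof}
The bundle $V=F^*F_*L$ has the canonical filtration
$$0=V_p\subset\cdots\subset V_1\subset V_0=V,\qquad V_i/V_{i+1}\cong L\otimes(\Omega_X^1)^{\otimes i},$$
of \cite[Section 5]{JRXY}. For $0\ne\sE\subset F_*L$, the indices $i$ for which $V_i\cap F^*\sE\neq V_{i+1}\cap F^*\sE$ form an interval starting at $0$ (\cite[Lemma 2.2]{S1}). If $\rk(\sE)=\ell$, this interval is $0\le i<\ell$, so $F^*\sE\to V/V_\ell$ is injective. Thus Lemma \ref{finite} applies with $M_\ell=\det(V/V_\ell)$. As $\deg F_*L=\deg L+(p-1)(g-1)$, for $\sE$ of degree $m$ we have
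$$\deg D(\sE)=\ell\deg L+\ell(\ell-1)(g-1)-pm=\chi(\ell,m).$$
An effective divisor of this degree cannot contain $u>\chi(\ell,m)$ distinct points.
\end{proof}

\section{The case of cyclic covers}

Let $\rho:Z\to X$ be a cyclic \'etale cover of curves, of degree $N$ and with generator $\sigma$. In Lemmas \ref{cas} and \ref{zeros} the genus of $X$ is arbitrary. For a line bundle $L$ on $Z$, the bundle $E=\rho_*L$ has degree $\deg L$, and $\rho^*E=\bigoplus_{i=0}^{N-1}(\sigma^i)^*L$. The \emph{Casoratian} of a subsheaf $\sE\subset E$ of rank $\ell$ is the determinant of the projection
\begin{equation}\label{proj}
\rho^*\sE\longrightarrow\bigoplus_{i=0}^{\ell-1}(\sigma^i)^*L .
\end{equation}
The following fact is classical.

\begin{lem}\label{cas}
The Casoratian is nonzero. Its divisor $D(\sE)$ has degree $\ell\deg E-N\deg\sE$.
\end{lem}

\begin{proof}
Identify the generic fibre of $E$ with the function field $k(Z)$, and let $w\in k(Z)^\ell$ be a vector whose entries form a $k(X)$-basis of the generic fibre of $\sE$. Since $\rho^*\sE\to\rho^*E$ is injective, the vectors $\sigma^iw$ span $k(Z)^\ell$ over $k(Z)$. Let $j$ be the first index for which $\sigma^jw$ lies in the span of $w,\ldots,\sigma^{j-1}w$. This span has dimension $j$ and is stable under $\sigma$, so it contains every $\sigma^iw$. Hence $j=\ell$, and \eqref{proj} is generically invertible. The formula for the degree follows.
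\end{proof}

Let $U$ be a vector space with basis $e_0,\ldots,e_{N-1}$. Write $U_{\ge j}$ and $U_{<j}$ for the spans of the $e_i$ with $i\ge j$ and $i<j$ respectively. For a subspace $A\subset U$, put
$$\alpha(A)=\sum_{j=1}^{N-1}\dim(A\cap U_{\ge j}),\qquad
\beta(A)=\sum_{j=1}^{N-1}\dim(A\cap U_{<j}).$$
Both are nondecreasing under inclusion. Given $a\in Z$, we identify the fibre $E|_{\rho(a)}$ with $U$ by choosing a generator $e_i$ of each line $L|_{\sigma^ia}$.

\begin{lem}\label{zeros}
Let $\sE\subset E$ have rank $\ell$ with $0<\ell<N$. Suppose that the image of $\sE|_{\rho(a)}$ lies in a subspace $A\subset U$ of dimension $\ell$. Then the part of $D(\sE)$ lying over $\rho(a)$ has degree at least
$$\max\{\alpha(A),\beta(A)\}-\binom{\ell}{2}.$$
\end{lem}

\begin{proof}
At the point $\sigma^ia$, the map \eqref{proj} factors through the projection $q_i$ of $A$ to the $\ell$ coordinates $i,i+1,\ldots,i+\ell-1$, read modulo $N$. So the multiplicity of $D(\sE)$ at $\sigma^ia$ is at least $\dim\ker q_i$.

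Let $1\le j\le N-1$. Among the coordinates used by $q_{j-\ell}$, exactly $\max(0,\ell-j)$ lie in $\{j,\ldots,N-1\}$. Among those used by $q_j$, exactly $\max(0,j+\ell-N)$ lie in $\{0,\ldots,j-1\}$. Therefore
\begin{align*}
\dim\ker q_{j-\ell}&\ge\dim(A\cap U_{\ge j})-\max(0,\ell-j),\\
\dim\ker q_j&\ge\dim(A\cap U_{<j})-\max(0,j+\ell-N).
\end{align*}
Sum either inequality over $j$. In each sum the points of $Z$ involved are distinct, and the correction terms add up to $\binom{\ell}{2}$.
\end{proof}

Now let $U$ be defined over $k$, and let $K$ be an algebraic closure of $k((t))$, with valuation $v$. A $K$-point of a projective $k$-scheme specializes to a $k$-point, which we denote by a subscript $0$. Define $\gamma\in{\rm GL}(U_K)$ by $\gamma(e_i)=t^ie_i$.

\begin{lem}\label{limit}
For every subspace $P\subset U_K$ we have
$$\alpha(P_0)+\beta((\gamma P)_0)\ge(N-1)\dim P.$$
\end{lem}

\begin{proof}
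For a set $I$ of indices write $\|I\|=\sum_{i\in I}i$. If $x_I$ are the Pl\"ucker coordinates of $P$, then $t^{\|I\|}x_I$ are those of $\gamma P$.

Choose a basis of $P_0$ whose first nonzero entries are in distinct positions, and let $I$ be the set of these positions. Choose a basis of $(\gamma P)_0$ whose last nonzero entries are in distinct positions, and let $J$ be the set of these positions. Then
$$\alpha(P_0)=\|I\|,\qquad\beta((\gamma P)_0)=(N-1)\dim P-\|J\|.$$
The $I$-th Pl\"ucker coordinate of $P_0$ and the $J$-th Pl\"ucker coordinate of $(\gamma P)_0$ are nonzero. So the corresponding coordinates of $P$ and $\gamma P$ have minimal valuation:
$$v(x_I)\le v(x_J),\qquad \|J\|v(t)+v(x_J)\le\|I\|v(t)+v(x_I).$$
It follows that $\|J\|\le\|I\|$.
\end{proof}

Fix integers $g\ge2$, $N\ge2$ and $e$. Choose an elliptic curve $C'$ over $k$ with a translation $\sigma$ of order $N$; in positive characteristic, any ordinary curve has one. Let $\rho:C'\to C$ be the quotient by $\sigma$. Choose points
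$$a_1,b_1,\ldots,a_{g-1},b_{g-1},\quad z_1,z_2,z_3,\ldots$$
of $C'(k)$ in pairwise distinct fibres. Identifying $\sigma^ia_j$ with $\sigma^ib_j$ for all $i,j$, and $\rho(a_j)$ with $\rho(b_j)$, we get a cyclic \'etale cover $\bar\rho:\bar C'\to\bar C$ of integral nodal curves. The arithmetic genus of $\bar C$ is $g$.

Take a line bundle $M$ of degree $e$ on $C'$. As above, identify the fibres of $\rho_*M$ at $\rho(a_j)$ and $\rho(b_j)$ with $U$. Let $\bar L$ be the line bundle on $\bar C'_K$ obtained from $M_K$ by gluing the fibre at $\sigma^ia_j$ to the fibre at $\sigma^ib_j$ through multiplication by $t^i$, for $0\le i<N$. Then $\bar E=\bar\rho_*\bar L$ is obtained from $\rho_*M_K$ by gluing with $\gamma$ at each node.

For a torsion free sheaf $\sE$ on $\bar C_K$ we put $\deg\sE=\chi(\sE)+\rk(\sE)(g-1)$, so that $\deg\bar E=e$. The Casoratian of a subsheaf of $\bar E$ is defined away from the nodes.

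\begin{lem}\label{nodal}
Let $\sE\subset\bar E$ be a subsheaf of rank $\ell$ and degree $m$, with $0<\ell<N$. If its Casoratian vanishes at $z_1,\ldots,z_u$, where $u\ge0$, then
$$u\le\ell e-Nm-\ell(N-\ell)(g-1).$$
\end{lem}

\begin{proof}
Let $\nu:C_K\to\bar C_K$ be the normalization. Let $\sE'\subset\rho_*M_K$ be the subsheaf which agrees with $\sE$ away from the points $\rho(a_j),\rho(b_j)$ and is saturated at these points. Let $A_j,B_j\subset U_K$ be its fibres there, and put
$$P_j=A_j\cap\gamma^{-1}B_j,\qquad h_j=\ell-\dim P_j\ge0.$$
The sheaf $\sE$ is contained in $\bar E\cap\nu_*\sE'$. At the $j$-th node, the latter has colength $\dim(\gamma A_j+B_j)=\ell+h_j$ in $\nu_*\sE'$. Since $C$ has genus one, $\chi(\sE')=\deg\sE'$, and we get
\begin{equation}\label{deg}
m\le\deg\sE'-\sum_{j=1}^{g-1}h_j .
\end{equation}

Specialize $\sE'$ in the Quot scheme of $\rho_*M$, and the subspaces in their Grassmannians. We obtain a subsheaf $\sE'_0\subset\rho_*M$ with the rank and degree of $\sE'$. Closed conditions are preserved. Thus $D(\sE'_0)$ contains $z_1,\ldots,z_u$, and the fibres of $\sE'_0$ at $\rho(a_j)$ and $\rho(b_j)$ map into
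$$(A_j)_0\supset(P_j)_0\qquad\text{and}\qquad(B_j)_0\supset(\gamma P_j)_0$$
respectively. By Lemmas \ref{zeros} and \ref{limit}, the part of $D(\sE'_0)$ over these two points has degree at least
\begin{align*}
\alpha((P_j)_0)+\beta((\gamma P_j)_0)-\ell(\ell-1)
&\ge(N-1)(\ell-h_j)-\ell(\ell-1)\\
&=\ell(N-\ell)-(N-1)h_j .
\end{align*}
Now Lemma \ref{cas} gives
$$\ell e-N\deg\sE'\ge u+\ell(N-\ell)(g-1)-(N-1)\sum_jh_j .$$
Together with \eqref{deg}, this yields $\ell e-Nm\ge u+\ell(N-\ell)(g-1)+\sum_jh_j$.
\end{proof}

\begin{thm}\label{cyclic}
Let $g\ge2$, $N\ge2$ and $e$ be integers. Over some algebraically closed extension of $k$, there are a curve $X$ of genus $g$, a cyclic \'etale cover $\rho:Z\to X$ of degree $N$ and a line bundle $L$ of degree $e$ on $Z$ such that $\rho_*L$ is $Q$-general.
\end{thm}

\begin{proof}
Choose a projective smoothing $\sX$ of the stable curve $\bar C_K$ over $R=K[[\epsilon]]$. The cover $\bar\rho$ extends to a cyclic \'etale cover $\sZ\to\sX$. There is no obstruction to deforming bundles on a curve, so $\bar L$ extends to $\sZ$. By Hensel's lemma the points $z_i$ extend to sections. Let $(X,Z,L)$ be the geometric generic fibre. Here $Z$ is connected, because $\bar C'$ is reduced and connected.

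Suppose that $\rho_*L$ is not $Q$-general. By Lemmas \ref{finite} and \ref{cas}, there are $u\ge0$ and $\sE\in\Quot^{\ell,m}(\rho_*L)$, with $u>\chi(\ell,m)$, such that the Casoratian of $\sE$ vanishes at the first $u$ sections. After a finite extension of $R$, the sheaf $\sE$ extends to an $R$-point of the relative Quot scheme. Its special fibre is a subsheaf of $\bar E$ of rank $\ell$ and degree $m$.

Away from the nodes, the extended sheaf is flat over $R$ with locally free fibres, so it is locally free and its Casoratian commutes with base change. The Casoratian of the special fibre therefore vanishes at $z_1,\ldots,z_u$. This contradicts Lemma \ref{nodal}.
\end{proof}

In prime degree we can keep the curve fixed and change the characteristic instead.

\begin{thm}\label{prime}
Let $k$ be uncountable of characteristic zero, and let $X$ be any curve of genus $g\ge2$ over $k$. For all but finitely many primes $p$, there is a cyclic \'etale cover $\rho:Z\to X$ of degree $p$ such that $\rho_*L$ is $Q$-general for a very general line bundle $L$ of any degree.
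\end{thm}

\begin{proof}
The curve $X$ has a smooth projective model over a finitely generated subring $A\subset k$ which is smooth over $\mathbb Z$. All but finitely many primes $p$ are non-units in $A$. For such $p$, localize $A$ at a minimal prime of $pA$, and extend the result to a complete discrete valuation ring $R$ with algebraically closed residue field $\kappa$. Let $\sX/R$ be the resulting curve and $\sJ$ its Jacobian. Enlarging $R$, we assume that all $p$-torsion points of the generic fibre of $\sJ$ are rational.

The maximal multiplicative subgroup of $\sJ[p]$ has order at most $p^g$, while $\sJ[p]$ has order $p^{2g}$. Taking the closure of a suitable subgroup of the generic fibre, we get a finite flat subgroup $G\subset\sJ$ of order $p$ with $G_\kappa\not\cong\mu_p$. Its Cartier dual $G^D$ has special fibre $\mu_p$ or $\alpha_p$. The dual of $\sJ\to\sJ/G$ is an isogeny $\sJ'\to\sJ$ with kernel $G^D$. Pull it back by an Abel--Jacobi map to obtain a $G^D$-torsor $\rho:\sZ\to\sX$. This torsor has no section over either geometric fibre of $\sX$, because by the Albanese property a section would split the isogeny. In particular, its geometric generic fibre is a connected cyclic \'etale cover of degree $p$.

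The special fibre $\sZ_\kappa\to\sX_\kappa$ is locally given by an equation $w^p=f$. The function $f$ is not a $p$-th power in $\kappa(\sX_\kappa)$, since a rational section of a finite morphism over a smooth curve extends. Hence $\sZ_\kappa$ is an integral curve with planar singularities and function field $\kappa(\sX_\kappa)^{1/p}$. If $\nu:C\to\sZ_\kappa$ is its normalization, the composite $C\to\sX_\kappa$ is the relative Frobenius morphism of $C$.

Given $e$, choose a line bundle $M$ on $C$ with $\deg\rho_*\nu_*M=e$. By Theorem \ref{frob}, $\rho_*\nu_*M$ is $Q$-general. On an integral projective curve with planar singularities, every torsion free sheaf of rank one is a flat limit of line bundles \cite{AIK}. So for each $(\ell,m)$ there is a line bundle on $\sZ_\kappa$ whose direct image has degree $e$ and satisfies $Q(\ell,m)$. This line bundle lifts to $\sZ$. Thus $Q(\ell,m)$ defines a nonempty open subset of ${\rm Pic}^e$ of the geometric generic fibre of $\sZ$.

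The \'etale cover is defined over the algebraic closure of the fraction field of $A$, and so are these countably many open sets. Extending scalars to $k$ finishes the proof.
\end{proof}

\section{Generalizations to ramified covers and higher rank}

From now on we fix $n\ge2$ and an even integer $b\ge0$. We assume that $k$ is uncountable, of characteristic $0$ or $p>n$. A cover $\pi:Y\to X$ is called \emph{primitive} if it does not factor through a nontrivial \'etale cover of $X$.

\begin{defn}
A cover of \emph{type $(n,0)$} is a cyclic \'etale cover of degree $n$. For $b>0$, a cover of \emph{type $(n,b)$} is a primitive cover of degree $n$ which is simply branched over exactly $b$ points.
\end{defn}

For $b>0$, the covers of type $(n,b)$ of a fixed curve form an irreducible Hurwitz space, by work of Gabai--Kazez and Fulton (see \cite[Section 2.2]{CLV2}). Hence the covers of type $(n,b)$ of all curves of genus $g$ form an irreducible stack. The latter statement also holds for $b=0$, by the irreducibility of the moduli of curves with symplectic level structure \cite{DM}. Since bundles of given rank and degree on a curve form a smooth irreducible stack, it makes sense to speak of a general or very general triple $(X,\pi,W)$.

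We call a curve with a bundle a \emph{generization} of another if it is reached in finitely many steps, each passing from the special fibre to the geometric generic fibre of a family over a discrete valuation ring containing $k$. Generizations of $Q$-general bundles are $Q$-general.

\begin{lem}\label{glue}
Let $\rho:Z\to X$ be a cyclic \'etale cover of degree $nr$, and let $L$ be a line bundle on $Z$ of degree $d-rb/2$. Over some algebraically closed extension $k'$ of the ground field, there are a cover $\pi:Y\to X_{k'}$ of type $(n,b)$ and a bundle $W$ on $Y$ of rank $r$ and degree $d$ such that $\pi_*W$ is a generization of $\rho_*L$.
\end{lem}

\begin{proof}
Let $Y'=Z/\langle\sigma^n\rangle$, and let $W'$ be the direct image of $L$ on $Y'$. It has rank $r$ and degree $d-rb/2$, and its direct image on $X$ is $\rho_*L$. This settles the case $b=0$.

Suppose that $b>0$. Choose $y_1,\ldots,y_{b/2}\in Y'$ over distinct points of $X$. Let $\nu:Y'\to Y_0$ be the map to a nodal curve which identifies each $y_i$ with $\sigma y_i$. Then $\pi_0:Y_0\to X$ is finite and flat of degree $n$. Put $W''=W'(\sum y_i)$ and choose isomorphisms $\phi_i:W''|_{\sigma y_i}\to W''|_{y_i}$. The sheaves
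$$W_c=\{s\in\nu_*W''\mid s(y_i)=c\,\phi_i(s(\sigma y_i))\ \text{for all }i\},\qquad c\in\mathbb A^1,$$
form a flat family on $Y_0$. For $c=0$ we get $\nu_*W'$, and for $c\ne0$ we get a bundle of rank $r$ and degree $d$. Let $c$ be the geometric generic point of $\mathbb A^1$, and extend the ground field accordingly. Then $\pi_{0*}W_c$ is a generization of $\rho_*L$.

Formally at a node, $\pi_0$ is given by $w^2=x^2$, where $x$ is a parameter on $X$. We deform this equation to $w^2=x^2-\epsilon$. Elsewhere $\pi_0$ is \'etale and deforms uniquely, so these local deformations glue. By Grothendieck's existence theorem we obtain a finite flat cover $\sY$ of the constant family with fibre $X$ over the ring of power series in $\epsilon$. Its geometric generic fibre $\pi:Y\to X$ is smooth and connected, with $b$ simple branch points. The bundle $W_c$ extends to $\sY$, and we let $W$ be its restriction to $Y$.

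It remains to see that $\pi$ is primitive. Suppose that it factors through an \'etale cover $X'\to X$, which is necessarily defined over the residue field. After a finite base change, the factorization is defined on the generic fibre of $\sY$. The scheme $\sY$ is still normal, because its generic fibre is smooth and its special fibre is reduced. So the factorization extends to $\sY$ and gives a map $Y_0\to X'$. Then $X'$ is an intermediate cover of the cyclic \'etale cover $Y'\to X$ in which $y_1$ and $\sigma y_1$ have the same image. Hence $X'=X$.
\end{proof}

\begin{thm}\label{main}
Let $g\ge2$, $r\ge1$ and $d$ be integers.
\begin{itemize}
\item[(i)] Let $(X,\pi,W)$ be very general, where $X$ is a curve of genus $g$, $\pi:Y\to X$ is a cover of type $(n,b)$, and $W$ is a bundle of rank $r$ and degree $d$ on $Y$. Then $\pi_*W$ is $Q$-general. That is, every component of every $\Quot^{\ell,m}(\pi_*W)$ has dimension
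$$\ell\left(d-\frac{rb}{2}\right)-nrm-\ell(nr-\ell)(g-1).$$
\item[(ii)] In characteristic $p$, for very general $(X,\pi,W)$ as in {\rm(i)}, all iterated Frobenius pull-backs of $\pi_*W$ are $Q$-general.
\item[(iii)] In characteristic zero, let $X$ be any curve of genus $g$, and let $n$ be a prime outside a finite set depending only on $X$. If $b>0$, then $\pi_*L$ is $Q$-general for a very general cover $\pi$ of $X$ of type $(n,b)$ and a very general line bundle $L$ of degree $d$.
\end{itemize}
\end{thm}

\begin{proof}
Each assertion consists of countably many open conditions on an irreducible stack. It is therefore enough to satisfy each condition at one point, defined over some extension of $k$. For (i), apply Theorem \ref{cyclic} with $N=nr$ and $e=d-rb/2$, and then Lemma \ref{glue}. For (iii), use Theorem \ref{prime} in place of Theorem \ref{cyclic}.

For (ii), let $F_X$ be the absolute Frobenius morphism and fix $j\ge1$. Theorem \ref{cyclic} gives a cyclic \'etale cover $\rho$ of degree $nr$ and a line bundle $L'$ of degree $p^j(d-rb/2)$ such that $\rho_*L'$ is $Q$-general. The Jacobian is divisible, so $L'=L^{\otimes p^j}$ for some $L$. Since $\rho$ is \'etale,
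$$(F_X^j)^*\rho_*L\cong\rho_*L'.$$
Apply Lemma \ref{glue} to $L$. Absolute Frobenius commutes with restriction to the geometric fibres of a family, so $(F_X^j)^*\pi_*W$ is a generization of $\rho_*L'$.
\end{proof}

The second part of the following corollary extends Hirschowitz's lemma on the tensor product of two general bundles on one curve (\cite{H}, see also \cite{RT}). We deduce it from Theorem \ref{main} by the same kind of dimension count.

\begin{cor}\label{cor}
Let $(X,\pi,W)$ be general, with notation as in Theorem \ref{main} {\rm(i)}, and put $N=nr$.
\begin{itemize}
\item[(i)] The bundle $\pi_*W$ satisfies \eqref{opt}. For $0<\ell<N$, the maximal degree of a subbundle of rank $\ell$ is
$$\left\lfloor\frac{\ell\deg(\pi_*W)-\ell(N-\ell)(g-1)}{N}\right\rfloor .$$
\item[(ii)] If $V$ is a general bundle on $X$, of any rank and degree fixed in advance, then $H^0(Y,W\otimes\pi^*V)=0$ or $H^1(Y,W\otimes\pi^*V)=0$.
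\end{itemize}
The same holds for general data in the situations of Theorem \ref{prime} and Theorem \ref{main} {\rm(iii)}.
\end{cor}

\begin{proof}
(i) For each $\ell$, let $m_\ell$ be the least $m$ with $\chi(\ell,m)<0$. A subsheaf of rank $\ell$ and degree at least $m_\ell$ contains one of the same rank and of degree $m_\ell$. So \eqref{opt} is equivalent to the finitely many open conditions $Q(\ell,m_\ell)$. A subsheaf of degree $m_\ell-1$ exists by Hirschowitz's theorem recalled in the introduction.

(ii) The condition is open, so we may assume that $E=\pi_*W$ is $Q$-general. Replacing $V$ by its dual, we must show that if $h=\dim\Hom(V,E)$ is positive for general $V$, then $h\le\chi(V,E)$.

The pairs $(V,\varphi:V\to E)$ with $V$ general form an irreducible stack of dimension $h-\chi(V,V)$. On a dense open part, the image $I$ and the kernel $S$ of $\varphi$ have constant rank and degree. Such a pair is determined by the subsheaf $I\subset E$, the bundle $S$, and an extension of $I$ by $S$. The subsheaves $I$ form a family of dimension at most $\chi(I,E/I)$; this is also true when $\rk(I)=N$. The bundles $S$ form a stack of dimension $-\chi(S,S)$, and the extensions a stack of dimension $-\chi(I,S)$. Hence
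$$h-\chi(V,V)\le\chi(I,E/I)-\chi(S,S)-\chi(I,S),$$
which by additivity of $\chi$ reads
$$h\le\chi(V,E)-\chi(S,E/I).$$

It remains to see that $\chi(S,E/I)\ge0$. This is clear if $S=0$ or if $E/I$ is torsion. Otherwise, note that the extensions of bundles with the numerical types of $I$ and $S$ form a stack of dimension $-\chi(V,V)+\chi(S,I)$. Since the general $V$ is such an extension, $\chi(S,I)\ge0$. We also have $\chi(I,E/I)\ge0$, because $E$ is $Q$-general. In terms of slopes,
$$\mu(I)-\mu(S)\ge g-1,\qquad\mu(E/I)-\mu(I)\ge g-1 .$$
Thus $\mu(E/I)-\mu(S)\ge g-1$, which is the required inequality.
\end{proof}

\end{document}
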